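\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\II}{{\boldsymbol{1}}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\Fb}{{\boldsymbol{F}}}
\newcommand{\Ib}{{\boldsymbol{I}}}
\newcommand{\Pb}{{\boldsymbol{P}}}
\newcommand{\Tb}{{\boldsymbol{T}}}
\newcommand{\Ub}{{\boldsymbol{U}}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Sf}{{\mathscr S}}
\newcommand{\Hf}{{\mathscr H}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Loc}{{\sf Loc}_0}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Proof}{{\noindent\em Proof: }}

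\begin{document}

\begin{center}
{\Large\bf Cauchy chains and the uniqueness of the Hadamard folium:
Which states can be physical in all spacetimes?}\\[18pt]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\noindent{\bf Abstract.}
Haag, Narnhofer and Stein proposed that the physical states of a quantum field on a curved spacetime should be selected by two principles, local definiteness and local stability. For the free scalar field, the Hadamard folium is known to obey both, but on a given spacetime other folia may do so as well. We show that the ambiguity disappears if the selection is made covariantly in all spacetimes. For the Klein--Gordon field in four dimensions, with any mass and curvature coupling, every locally covariant state space that is locally definite and locally stable lies in the Hadamard folium. The states need not be quasifree, pure or invariant under any symmetry, and no energy bound is imposed. The proof uses closed chains of Cauchy morphisms to make $\SL(3,\ZZ)$ act on the folium of a flat torus. Relative property (T) then leaves two alternatives: either the folium is that of Fock space, or a positive fraction of all modes is excited. A one-parameter family of examples shows that local stability cannot be omitted. The same family is shown to give all the singularity structures that can be assigned covariantly to two-point functions.}

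\section{Introduction}

The field equation and commutation relations of a quantum field do not determine its predictions. They admit a vast number of inequivalent representations, even on a bounded region, and one must also say which states occur in nature. In Minkowski space the vacuum settles the matter. No such solution is available in curved spacetimes: Fewster and Verch \cite[\S 6.3]{FV} proved, under general assumptions, that a nontrivial theory admits no covariant choice of one state in each spacetime.

What one can hope to choose is a {\em folium}, that is, the set of density matrix states of a representation, for each bounded region. This was the proposal of Haag, Narnhofer and Stein \cite{HNS}. In the locally covariant framework of Brunetti, Fredenhagen and Verch (BFV) \cite{BFV}, the requirements on the physical states read as follows.
\begin{enumerate}\addtolength{\itemsep}{-0.4\baselineskip}
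\item[P1] {\em Local covariance.} A physical state restricts to a physical state on any subspacetime.
\item[P2] {\em Local definiteness.} There are no superselection rules within a bounded region.
\item[P3] {\em Local stability.} The short-distance scaling limit is the massless Minkowski vacuum.
\end{enumerate}
Precise versions are given in Section~\ref{sect:framework}. For the Klein--Gordon field, the existence problem was solved by Verch \cite{V94,V97} and BFV: the states that are locally normal to quasifree Hadamard states \cite{KW} meet all three requirements. We call them the {\em Hadamard folium}. The subject of this paper is the uniqueness problem. Do the principles determine the folium, or is the Hadamard condition a further postulate? Our main result, Theorem~\ref{thm:main}, is that they determine it.

A simple example shows both the difficulty and the remedy. On a flat spacetime with toroidal space, label the modes of the field by $k\in\ZZ^3$, and put each nonzero mode independently into a Gibbs state with mean occupation number $n_k=1/|k|$. The resulting state is primary, and has the vacuum as its scaling limit because $n_k\to 0$. Its folium is preserved by all translations of space and time. Yet it contains infinitely many particles and is disjoint from the Hadamard states. Thus P2 and P3 do not suffice. Now let the torus be sheared, over a finite time, until it is again isometric to its original shape. At high frequency this moves the contents of mode $k$ to mode $\gamma k$, where $\gamma\in\SL(3,\ZZ)$ is the shear. By P1 and P2 the process must preserve the physical folium. But $\sum_k(\sqrt{n_k}-\sqrt{n_{\gamma k}})^2$ diverges, so the folium of our example is not preserved, by Kakutani's criterion \cite{Kak}. The task is to reach the same conclusion for states with arbitrary correlations among the modes, for which no criterion of this kind is available.

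Several converses to the good properties of Hadamard states are known. Fewster and Verch \cite{FV13} showed, for a class of pure quasifree states on ultrastatic slabs, that finite fluctuations of all differentiated Wick squares force the Hadamard condition. Cortez, Mena Marug\'an, Velhinho and their collaborators proved uniqueness of the quantization in many cosmological models, including Bianchi I \cite{Bianchi}; these results compare Fock representations and use spatial symmetry and unitary dynamics (see \cite{CMV} for a review). Recently, March \cite{March1,March2} derived the Hadamard condition from the existence of a suitable operator product, and also from an equivalence principle for wavefront sets, given the wavefront set in Minkowski space. Adiabatic states of sufficient order are known to lie in the Hadamard folium \cite{LR,JS}. All these results concern two-point functions or quasifree representations. We know of no earlier result that singles out the Hadamard folium among general representations from P1--P3.

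Our method comes from \cite{FV}. A theory with the timeslice property turns any chain of Cauchy morphisms into an isomorphism. Closed chains, such as those defining the relative Cauchy evolution, therefore give automorphisms that every covariant choice must respect, and open chains carry a conclusion from one spacetime to others. In \cite{FV} the object chosen is a state, and its invariance conflicts with the Reeh--Schlieder property. Here the object is a folium, and the chains are closed up by large diffeomorphisms.

After setting out the framework, we show in Section~\ref{sect:examples} that P1 and P2 alone allow a one-parameter family of solutions. Section~\ref{sect:chains} constructs the closed chains on the torus. They imply that the random set of occupied modes is asymptotically invariant under $\SL(3,\ZZ)$ at high frequency. In Section~\ref{sect:rigidity} we prove that such a set is either finite or of positive density in the mean. The argument is modelled on Shalom's combination of relative property (T) with bounded generation \cite{Shalom}; for product measures, the rigidity imposed by property (T) is familiar from nonsingular Bernoulli actions \cite{VW}. Section~\ref{sect:uniqueness} contains the uniqueness theorem, and a companion result that classifies the covariant singularity structures of two-point functions. Two technical results are proved in the appendices.

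\section{Locally covariant state spaces}\label{sect:framework}

\subsection{Spacetimes and the Klein--Gordon theory}

Let $\Loc$ be the category of connected, oriented, time-oriented, globally hyperbolic spacetimes of dimension four. Its morphisms are the isometric embeddings that preserve both orientations and have causally convex image. A morphism is {\em Cauchy} if its image contains a Cauchy surface. All Cauchy surfaces below are smooth and spacelike. If $Y$ is a nonempty connected open subset of a Cauchy surface of $\Mb$, then the Cauchy development $D_\Mb(Y)$ is an object of $\Loc$ with Cauchy surface $Y$, and its inclusion in $\Mb$ is a morphism. We use the deformation argument of \cite{FNW} in the following form.

\begin{Prop}[{\cite[Prop.~2.4]{FV}}]\label{prop:chain}
If the Cauchy surfaces of $\Mb$ and $\Nb$ are related by an orientation-preserving diffeomorphism, there is a chain of Cauchy morphisms
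$\Mb\leftarrow\Fb\rightarrow\Ib\leftarrow\Pb\rightarrow\Nb$.
\end{Prop}

Fix $m\ge 0$ and $\xi\in\RR$. The real smooth solutions of $(\Box+m^2+\xi R)u=0$ on $\Mb$ with compactly supported Cauchy data form a symplectic space, with form $\sigma$. They are the functions ${\sf E}f$, where ${\sf E}$ is the advanced-minus-retarded Green operator and $f$ is a real test function. The Weyl algebra $\Af(\Mb)$ is generated by unitaries obeying $W(u)W(v)=e^{-i\sigma(u,v)/2}W(u+v)$. This defines a functor $\Af$ which maps Cauchy morphisms to isomorphisms \cite{Dimock,BFV}. For $\psi:\Mb\to\Nb$ and a state $\omega$ on $\Af(\Nb)$, we write $\psi^*\omega=\omega\circ\Af(\psi)$.

For compact $K\subset\Mb$, let $\Af(\Mb;K)$ be generated by the $W({\sf E}f)$ with $f$ supported in $K$. For a subset $C$ of a Cauchy surface $\Sigma$, let $\Af(\Sigma;C)$ be generated by the $W(u)$ with Cauchy data supported in $C$. Then
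\begin{equation}\label{eq:loc}
\Af(\Mb;K)\subset\Af(\Sigma;J_\Mb(K)\cap\Sigma),\qquad \Af(\Sigma;C)\subset\Af(\Mb;K')
\end{equation}
whenever $C$ is compact and $K'$ is a compact neighbourhood of $C$ in $\Mb$. A property holds {\em locally} if it holds on every $\Af(\Mb;K)$, or equivalently on every $\Af(\Sigma;C)$ with $C$ compact.

The GNS representation and vector of a state $\omega$ are denoted $\pi_\omega$ and $\Omega$. We say that $\omega$ {\em has a two-point function} $w$ if two conditions hold. First, each map $t\mapsto\omega(W(tu))$ is $C^2$, so that $\pi_\omega(W(tu))=e^{it\Phi(u)}$ with $\Omega$ in the domain of $\Phi(u)$. Second, $w(f,f')=\langle\Phi({\sf E}f)\Omega,\Phi({\sf E}f')\Omega\rangle$ defines a distribution.

Let $\Ub=\RR\times\Sigma$ be ultrastatic, with $\Sigma$ closed, and put $\varpi=\max(-\Delta+m^2+\xi R,1)^{1/2}$. The one-particle map
\[
u\mapsto 2^{-1/2}(\varpi^{1/2}u+i\varpi^{-1/2}\partial_tu)|_{t=0}\in L^2(\Sigma)
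\]
defines a pure quasifree state $\omega_0$, with Fock representation $\pi_0$. All but finitely many modes are in their ground states, so $\omega_0$ is Hadamard.

A special role is played by the flat spacetime $\Tb=\RR\times\TT^3$, where $\TT^3=\RR^3/(2\pi\ZZ)^3$. Here $\varpi$ has eigenvalues $\varpi_k$ ($k\in\ZZ^3$), equal to $(|k|^2+m^2)^{1/2}$ for $k\neq0$. In the GNS representation of any state with a two-point function, the field is
\begin{equation}\label{eq:modes}
\phi(t,x)=(2\pi)^{-3/2}\Big(\phi_0(t)+\sum_{k\ne0}(2\varpi_k)^{-1/2}\big(a_ke^{-i\varpi_kt+ik\cdot x}+a_k^*e^{i\varpi_kt-ik\cdot x}\big)\Big),
\end{equation}
and $a_0$ is defined from the data of $\phi_0$ at $t=0$ using the frequency $\varpi_0$. By the Stone--von Neumann theorem, any finite set of modes is in a multiple of the Schr\"odinger representation. In particular, the $N_k=a_k^*a_k$ are commuting self-adjoint operators.

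\subsection{The three principles}

Let $\pi$ and $\pi'$ be representations of a $C^*$-algebra with subalgebra $\Bc$. A positive functional is {\em $\pi$-normal on $\Bc$} if its restriction to $\Bc$ is given by a trace-class operator in $\pi$. The vectors of $\pi'$ that induce such functionals form a closed subspace. If this is the whole space, $\pi'$ is called $\pi$-normal on $\Bc$; equivalently, $\pi(B)\mapsto\pi'(B)$ extends to a normal homomorphism on $\pi(\Bc)''$. Two representations are {\em quasi-equivalent} if each is normal to the other, and the same term is applied to states via their GNS representations. A state is {\em primary} if its GNS representation generates a factor.

\begin{Def}\label{def:principles}
A {\em state space} $\Sf$ assigns to each $\Mb\in\Loc$ a nonempty set $\Sf(\Mb)$ of states on $\Af(\Mb)$, so that $\psi^*\Sf(\Nb)\subset\Sf(\Mb)$ for every $\psi:\Mb\to\Nb$.\\
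(a) $\Sf$ is {\em locally definite} if the GNS representations of any two states in the same $\Sf(\Mb)$ are locally quasi-equivalent, and the states in $\Sf(\Tb)$ are primary.\\
(b) $\Sf$ is {\em locally stable} if some state in $\Sf(\Tb)$ has a two-point function $w$ with
\begin{equation}\label{eq:stable}
\lambda^2w(p,p+\lambda y)\longrightarrow w_{\rm vac}(0,y)\qquad(\lambda\to0^+)
\end{equation}
as distributions in $(p,y)\in\Tb\times\RR^4$, where $w_{\rm vac}$ is the two-point function of the massless Minkowski vacuum.
\end{Def}
{\noindent\em Remarks:} (1) Condition (a) follows from the two properties that BFV call local quasi-equivalence and intermediate factoriality. Indeed, a bounded time slab in $\Tb$ already carries the whole of $\Af(\Tb)$. BFV also require closure under mixtures and operations, which we will not need.\\
(2) Condition (b) concerns one state on one spacetime, and involves no rate of convergence. It holds if the usual pointwise scaling limit is attained locally uniformly in $p$, as it is for Hadamard states.

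\medskip
Local stability enters only through the following consequence.

\begin{Lem}\label{lem:density}
If a state on $\Af(\Tb)$ obeys \eqref{eq:stable}, then its mean occupation numbers $n_k=\|a_k\Omega\|^2$ obey $\Lambda^{-3}\sum_{|k|\le\Lambda}n_k\to0$ as $\Lambda\to\infty$.
\end{Lem}
\Proof Choose $\chi\in C_0^\infty(\RR)$ with unit integral. Choose a real even $f\in C_0^\infty(\RR^4)$ whose Fourier transform $\hat f(E,q)$ is nonnegative, and at least $1$ for $|E|\le2$, $|q|\le1$. Test \eqref{eq:stable} against $\chi(t)f(y)$, where $p=(t,x)$, and insert \eqref{eq:modes}. Integration over $x$ leaves only the terms that pair $k$ with $\pm k$. Those containing $a_ka_{-k}$ or its adjoint have polynomially bounded expectation values and carry a factor $\hat\chi(\pm2\varpi_k)$. Together with the zero mode, they contribute $O(\lambda^2)$. The left-hand side is therefore
\[
\lambda^2\sum_{k\neq0}(1+2n_k)\frac{\hat f(\lambda\varpi_k,\lambda k)}{2\varpi_k}+O(\lambda^2).
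\]
The part independent of $n_k$ is a Riemann sum converging to $\int d^3q\,\hat f(|q|,q)/(2|q|)$, which is the right-hand side of \eqref{eq:stable}. So the remaining part tends to zero. For small $\lambda$ it is at least $\frac12\lambda^3\sum_{0<|k|\le1/\lambda}n_k$. $\square$

\subsection{The Hadamard folium}

We use the following facts about quasifree Hadamard states. They exist on every $\Mb$ \cite{FNW} and pull back to states of the same kind \cite{BFV}. On a given spacetime their two-point functions differ by smooth functions \cite{KW,Rad}, and their GNS representations, which we call {\em Hadamard representations}, are locally quasi-equivalent \cite{V94,V97}.

\begin{Def}
The {\em Hadamard folium} $\Hf(\Mb)$ is the set of states on $\Af(\Mb)$ that are locally normal to one, and hence to every, Hadamard representation.
\end{Def}

Call a state $W(u)\mapsto e^{i\sigma(v,u)}\omega(W(u))$ a {\em shift} of $\omega$, where $v$ is any real smooth solution, with no restriction on its support.

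\begin{Lem}\label{lem:shift}
Suppose that a total set of vectors in $\pi'$ induce shifts of $\omega$. Let $C\subset\Sigma$ be compact, with neighbourhood $C'$ in $\Sigma$. If $\omega$ is $\pi$-normal on $\Af(\Sigma;C')$, then $\pi'$ is $\pi$-normal on $\Af(\Sigma;C)$.
\end{Lem}
\Proof Given $v$, let $v'$ have data supported in $C'$ and agreeing with those of $v$ near $C$. On $\Af(\Sigma;C)$, the shift by $v$ equals $\omega(W(v')^*\,\cdot\,W(v'))$. This is $\pi$-normal because $W(v')\in\Af(\Sigma;C')$. $\square$

The lemma applies to $\pi'=\pi_\omega$, using the vectors $\pi_\omega(W(v))\Omega$. Hence the GNS representation of any state in $\Hf(\Mb)$ is locally normal to the Hadamard representations. It also applies to $\pi'=\pi_{\omega'}\circ\Af(\psi)$ and $\omega=\psi^*\omega'$. Taking $\omega'$ to be quasifree and Hadamard, we recover the fact that $\psi^*\Hf(\Nb)\subset\Hf(\Mb)$.

Given a locally definite state space $\Sf$, call $\Mb$ {\em good} if $\Sf(\Mb)\subset\Hf(\Mb)$. By the preceding remarks and local quasi-equivalence, it suffices that $\Sf(\Mb)$ meets $\Hf(\Mb)$.

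\begin{Lem}\label{lem:transport}
Let $\Sf$ be locally definite and $\psi:\Mb\to\Nb$.
(a) If $\Nb$ is good, so is $\Mb$.
(b) If $\Mb$ is good, then every $\omega\in\Sf(\Nb)$ is normal to the Hadamard representations on $\Af(\Nb;K)$, for every compact $K\subset\psi(\Mb)$.
(c) If $\psi$ is Cauchy and $\Mb$ is good, so is $\Nb$.
\end{Lem}
\Proof (a) The nonempty set $\psi^*\Sf(\Nb)$ lies in both $\Sf(\Mb)$ and $\Hf(\Mb)$. (b) Let $\omega'$ be quasifree and Hadamard on $\Nb$. Then $\psi^*\omega$ is locally normal to $\pi_{\psi^*\omega'}$, which is a subrepresentation of $\pi_{\omega'}\circ\Af(\psi)$. (c) This follows from (b) and \eqref{eq:loc}, using a Cauchy surface of $\Nb$ in $\psi(\Mb)$. $\square$

\section{Failure of uniqueness without local stability}\label{sect:examples}

Fix $\nu>0$. If $\omega$ is quasifree with two-point function $w$, let $\omega^\nu$ be the quasifree state with two-point function $(1+\nu)w+\nu\overline w$. Let $\Sf_\nu(\Mb)$ consist of the $\omega^\nu$ with $\omega$ quasifree and Hadamard.

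\begin{Prop}\label{prop:nu}
$\Sf_\nu$ is a locally definite state space, and $\Sf_\nu(\Tb)$ does not meet $\Hf(\Tb)$.
\end{Prop}
\Proof The map $\omega\mapsto\omega^\nu$ commutes with pullbacks, so $\Sf_\nu$ is a state space. As in \cite{AW}, $\omega^\nu$ is induced by $\Omega\otimes\overline\Omega$ in the representation
\[
\pi^\nu_\omega(W(u))=\pi_\omega\big(W(\sqrt{1+\nu}\,u)\big)\otimes\overline{\pi_\omega\big(W(\sqrt\nu\,u)\big)},
\]
where the second factor acts on the conjugate Hilbert space. The $\pi^\nu_\omega$ are locally quasi-equivalent to one another because the $\pi_\omega$ are. Tensor products of coherent vectors induce shifts of $\omega^\nu$. By Lemma~\ref{lem:shift}, $\pi^\nu_\omega$ is therefore locally quasi-equivalent to its subrepresentation $\pi_{\omega^\nu}$.

On $\Tb$, the state $\omega_0^\nu$ is a product of Gibbs states of the modes, each with mean occupation number $\nu$. It is therefore primary. With probability one, infinitely many of the $N_k$ are nonzero, whereas this has probability zero in any $\pi_0$-normal state. All states in $\Sf_\nu(\Tb)$ are quasi-equivalent to $\omega_0^\nu$, so they too are primary and not $\pi_0$-normal. $\square$

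These states excite all modes equally, however high the frequency. Our aim is to show that a locally definite state space cannot depart from the Hadamard folium on a vanishing fraction of the modes.

\section{Closed Cauchy chains on the torus}\label{sect:chains}

\subsection{The twisted evolution}

Let $\gamma\in\SL(3,\ZZ)$. Choose a smooth function $\theta$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$, and put $G(t)=(\gamma^T\gamma)^{\theta(t)}$. Let $\Ib_\gamma$ be $\RR\times\TT^3$ with the globally hyperbolic metric
\[
dt^2-(G(t)^{-1})_{ij}\,dx^idx^j,
\]
and let $\Pb$ and $\Fb$ be its subspacetimes $t<1$ and $t>2$. The identity map embeds $\Pb$ isometrically in $\Tb$, and $(t,x)\mapsto(t,(\gamma^T)^{-1}x)$ does the same for $\Fb$. We obtain a closed chain of Cauchy morphisms
\begin{equation}\label{eq:closed}
\Tb\leftarrow\Fb\rightarrow\Ib_\gamma\leftarrow\Pb\rightarrow\Tb .
\end{equation}
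Applying $\Af$ and reading from left to right, with the leftward arrows inverted, gives an automorphism $\alpha_\gamma$ of $\Af(\Tb)$. This is the construction of the relative Cauchy evolution \cite{BFV,FV}, except that the two flat ends are identified by a large diffeomorphism.

\begin{Lem}\label{lem:invariance}
If $\Sf$ is locally definite and $\omega\in\Sf(\Tb)$, then $\omega\circ\alpha_\gamma$ is quasi-equivalent to $\omega$.
\end{Lem}
\Proof Each spacetime $\Mb$ in \eqref{eq:closed} has compact Cauchy surfaces, so $\Af(\Mb)=\Af(\Mb;K)$ for some $K$. Thus $\Sf(\Mb)$ lies in a single quasi-equivalence class $[\Mb]$. For each arrow $\psi:\Mb\to\Nb$ of the chain, $\Af(\psi)$ is an isomorphism, so $\psi^*[\Nb]$ is a quasi-equivalence class. It meets $\Sf(\Mb)$ and hence equals $[\Mb]$. Going along the chain, we see that $\alpha_\gamma$ preserves $[\Tb]$. $\square$

As $\det G=1$, the function $q(t)e^{ik\cdot x}$ solves the field equation on $\Ib_\gamma$ if and only if
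\begin{equation}\label{eq:ode}
\ddot q+V_kq=0,\qquad V_k(t)=k\cdot G(t)k+m^2+\xi R(t).
\end{equation}
For $k\ne0$, the solution equal to $(2\varpi_k)^{-1/2}e^{-i\varpi_kt}$ for $t\le1$ takes the form
\[
(2\varpi_{\gamma k})^{-1/2}\big(A_ke^{-i\varpi_{\gamma k}t}+B_ke^{i\varpi_{\gamma k}t}\big)
\]
for $t\ge2$. Here $A_k$ and $B_k$ are even in $k$, and $|A_k|^2-|B_k|^2=1$. The embedding of $\Fb$ in $\Tb$ identifies $e^{ik\cdot x}$ with the mode $\gamma k$. In terms of generators, therefore,
\begin{equation}\label{eq:bog}
\alpha_\gamma(a_{\gamma k})=A_ka_k+\overline{B_k}\,a_{-k}^*\qquad(k\neq0).
\end{equation}
The following standard adiabatic estimate is proved in Appendix~\ref{appx:adiabatic}.

\begin{Lem}\label{lem:adiabatic}
$B_k=O(|k|^{-l})$ for every $l$.
\end{Lem}

\subsection{The set of occupied modes}

Let $\omega$ be a primary state on $\Af(\Tb)$ with a two-point function. Then $u\mapsto\|\Phi(u)\Omega\|$ is a continuous seminorm on the smooth Cauchy data. This has two consequences. First, there are constants $C$ and $r$ with
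\begin{equation}\label{eq:poly}
n_k\le C(1+|k|)^r .
\end{equation}
Second, $u\mapsto\pi_\omega(W(u))$ is strongly continuous, because
\[
\|\pi_\omega((W(u)-\II)W(v))\Omega\|\le|\sigma(u,v)|+\|\Phi(u)\Omega\|.
\]
So the factor $\Rc=\pi_\omega(\Af(\Tb))''$ is generated by the von Neumann algebras $\Rc_\Lambda$ of the modes $|k|\le\Lambda$. The next lemma is a standard argument going back to Powers \cite{Powers}.

\begin{Lem}\label{lem:tail}
If $\omega'$ is a normal state on $\Rc$, the norm of $\omega-\omega'$ on $\Rc\cap\Rc_\Lambda'$ tends to zero as $\Lambda\to\infty$.
\end{Lem}
\Proof The norm is nonincreasing in $\Lambda$. If it does not tend to zero, there are $\delta>0$ and $Z_\Lambda$ in the unit ball of $\Rc\cap\Rc'_\Lambda$ with $|(\omega-\omega')(Z_\Lambda)|\ge\delta$. Any weak cluster point is central in $\Rc$, and hence a scalar. But $\omega-\omega'$ vanishes on scalars. $\square$

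The joint spectral measure of the $N_k$ in the vector $\Omega$ makes
\[
X=\{k\in\ZZ^3:N_k\ge1\}
\]
a random subset of $\ZZ^3$. For random subsets $X,X'$ and $Y\subset\ZZ^3$, let $d_Y(X,X')$ be the total variation distance between the laws of $X\cap Y$ and $X'\cap Y$, i.e., the supremum over events of the difference of their probabilities.

\begin{Def}
A random subset $X$ of $\ZZ^3$ is {\em asymptotically invariant} if, for each $\gamma\in\SL(3,\ZZ)$, we have $d_{\{|k|>\Lambda\}}(X,\gamma^{-1}X)\to0$ as $\Lambda\to\infty$.
\end{Def}

\begin{Prop}\label{prop:asymptotic}
Let $\omega$ be primary, with a two-point function, and suppose that $\omega\circ\alpha_\gamma$ is quasi-equivalent to $\omega$ for every $\gamma$. Then $X$ is asymptotically invariant.
\end{Prop}
\Proof Fix $\gamma$. Events concerning $(N_{\gamma k})_{|k|>\Lambda}$ are projections in $\Rc\cap\Rc'_{c\Lambda}$, where $c=\|\gamma^{-1}\|^{-1}$. By Lemma~\ref{lem:tail}, the distance between the laws of this family in $\omega$ and in $\omega\circ\alpha_\gamma$ tends to zero. It remains to compare its law in $\omega\circ\alpha_\gamma$ with that of $(N_k)_{|k|>\Lambda}$ in $\omega$.

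Up to a phase, the right-hand side of \eqref{eq:bog} is $S_k^*a_kS_k$, where
\[
S_k=S_{-k}=\exp\big(z_ka_k^*a_{-k}^*-\overline{z_k}\,a_ka_{-k}\big),\qquad\sinh|z_k|=|B_k|,
\]
for a suitable argument of $z_k$. Let $F=-F$ be a finite set of nonzero modes, and let $S_F$ be the product of the commuting unitaries $S_k$, with one factor for each pair $\pm k$ in $F$. The law of $(N_{\gamma k})_{k\in F}$ in $\omega\circ\alpha_\gamma$ is then the law of $(N_k)_{k\in F}$ in the vector $S_F\Omega$.

On the spectral subspace $N_k+N_{-k}\le L$, the generator of $S_k$ has norm at most $|z_k|(L+2)$. Markov's inequality bounds the component of $\Omega$ orthogonal to this subspace, giving
\[
\|(S_k-\II)\Omega\|\le|B_k|(L+2)+2\big((n_k+n_{-k})/L\big)^{1/2}.
\]
Take $L=(1+|k|)^{r+8}$. By \eqref{eq:poly} and Lemma~\ref{lem:adiabatic}, the right-hand side is $O(|k|^{-4})$. Hence
\[
\|S_F\Omega-\Omega\|\le\sum_{k\in F}\|(S_k-\II)\Omega\|=O(1/\Lambda)
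\]
uniformly in $F\subset\{|k|>\Lambda\}$. Total variation distance is determined by events depending on finitely many modes, so the result follows. $\square$

The phases of the $A_k$ have dropped out because we observe only occupation numbers. There is therefore no need for the $\alpha_\gamma$ to form a group action.

\section{Rigidity of the occupied modes}\label{sect:rigidity}

\subsection{Uniform invariance under shears}

Asymptotic invariance is not uniform in $\gamma$. Nor can property (T) of $\SL(3,\ZZ)$ be applied directly, because the sets $\{|k|>\Lambda\}$ are not invariant. However, the smaller sets
\[
Y_j(\Lambda)=\{k\in\ZZ^3:|k_j|>\Lambda\}\qquad(j=1,2,3)
\]
are invariant under the subgroups $\Gamma_j$ that leave the coordinate $k_j$ unchanged. We have $\Gamma_j\cong\SL(2,\ZZ)\ltimes\ZZ^2$. The normal subgroup $\ZZ^2$ contains the shears $e_{ij}(a)$, for $i\neq j$ and $a\in\ZZ$, which replace $k_i$ by $k_i+ak_j$.

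The pair $(\SL(2,\ZZ)\ltimes\ZZ^2,\ZZ^2)$ has relative property (T) \cite[Thm~4.2.2]{BHV}. That is, there are a finite set $Q$ in the group and $\kappa>0$ such that any unitary representation $U$ without nonzero $\ZZ^2$-invariant vectors obeys $\max_{h\in Q}\|U(h)\eta-\eta\|\ge\kappa\|\eta\|$ for all $\eta$. In a general representation, the $\ZZ^2$-invariant vectors form a subrepresentation. Applying the inequality to its orthogonal complement gives
\begin{equation}\label{eq:T}
\sup_{g\in\ZZ^2}\|U(g)\eta-\eta\|\le2\kappa^{-1}\max_{h\in Q}\|U(h)\eta-\eta\| .
\end{equation}

\begin{Lem}\label{lem:uniform}
Let $X$ be asymptotically invariant. For each $\epsilon>0$ there is $\Lambda>0$ such that
$d_{Y_j(\Lambda)}(X,e_{ij}(a)^{-1}X)\le\epsilon$ for all $i\ne j$ and all $a\in\ZZ$.
\end{Lem}
\Proof Fix $j$ and $\Lambda$. The countable group $\Gamma_j$ acts on the subsets of $Y_j(\Lambda)$. Let $\mu$ be the law of $X\cap Y_j(\Lambda)$, and let $\tilde\mu$ be a convex combination of all its translates, with strictly positive weights. Then $\tilde\mu$ is quasi-invariant, so $\Gamma_j$ acts unitarily on $L^2(\tilde\mu)$ by the Koopman representation $U$. The vector $\eta=(d\mu/d\tilde\mu)^{1/2}$ obeys $U(h)\eta=(d(h_*\mu)/d\tilde\mu)^{1/2}$. The elementary comparison between Hellinger and total variation distances reads
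\[
\tfrac12\|U(h)\eta-\eta\|^2\le d_{Y_j(\Lambda)}(X,hX)\le\|U(h)\eta-\eta\| .
\]
As $Y_j(\Lambda)\subset\{|k|>\Lambda\}$, Eq.~\eqref{eq:T} gives
\[
\sup_{g\in\ZZ^2}d_{Y_j(\Lambda)}(X,gX)\le2\kappa^{-1}\max_{h\in Q}\big(2d_{\{|k|>\Lambda\}}(X,hX)\big)^{1/2}.
\]
The right-hand side tends to zero because $Q$ is finite. $\square$

\subsection{A dichotomy}

\begin{Prop}\label{prop:dichotomy}
Let $X$ be asymptotically invariant, and infinite with positive probability. Then there is $c>0$ such that $\rho(k):=\PP(k\in X)\ge c$ for all $k$ in a set of positive lower density in $\ZZ^3$.
\end{Prop}
\Proof We first find distant modes at which $\rho$ is bounded below. For some $j$, the coordinate $k_j$ is unbounded on $X$ with probability $p>0$. Take $\Lambda_1$ from Lemma~\ref{lem:uniform} with $\epsilon=p/4$. As $X$ meets $Y_j(\Lambda_1)$ with probability at least $p$, there is a finite $F\subset Y_j(\Lambda_1)$ that it meets with probability at least $p/2$. Fix $i\ne j$. For every $a\in\ZZ$,
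\[
\sum_{k\in F}\rho(e_{ij}(a)k)\ge\PP(X\cap e_{ij}(a)F\ne\emptyset)\ge p/4 .
\]
Put $c=p/(8|F|)$. Then there is a single $k\in F$ with $\rho(e_{ij}(a)k)\ge2c$ for infinitely many $a$. These vectors have unbounded $i$'th coordinate, and the greatest common divisor $q$ of their coordinates is independent of $a$.

Now apply Lemma~\ref{lem:uniform} a second time, with $\epsilon=c/8$, to obtain $\Lambda_2$. Relabelling the coordinates so that $i=1$, we may choose coprime integers $x_0,y_0,z_0$ with
\[
\rho(q(x_0,y_0,z_0))\ge2c,\qquad|x_0|>\Lambda_2 .
\]
Call an integer {\em large} if its modulus exceeds $\Lambda_2$. A {\em move} adds to one entry of a triple $(x,y,z)$ an integer multiple of another entry, which must be large. Each move changes $\rho(q(x,y,z))$ by at most $c/8$. We make eight moves.

The first replaces $y_0$ by a large $y_1\in y_0+x_0\ZZ$. The second replaces $z_0$ by a large $z_1=z_0+bx_0$ coprime to $y_1$. To see that this is possible, take $b$ congruent modulo $y_1$ to the product of those primes that divide $y_1$ but not $z_0$. Such a prime divides $b$, and so does not divide $z_1$. A prime dividing both $y_1$ and $z_0$ divides neither $b$ nor $x_0$, so it does not divide $z_1$ either. Taking $b$ big enough in its congruence class makes $z_1$ large.

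Next, let $(x,y,z)$ be any triple with $x$ and $y$ large and $\gcd(x,yz_1)=1$. If two entries of a triple are large and coprime, the third can be changed to any integer in two moves. Six further moves therefore accomplish
\[
(x_0,y_1,z_1)\to(x,y_1,z_1)\to(x,y,z_1)\to(x,y,z).
\]
Hence $\rho(q(x,y,z))\ge c$. The triples in question have density
\[
\prod_{\ell\mid z_1}(1-\ell^{-1})\prod_{\ell\nmid z_1}(1-\ell^{-2})>0,
\]
where $\ell$ runs over the primes. Multiplication by $q$ changes the density by a factor $q^{-3}$. $\square$

\begin{Thm}\label{thm:torus}
Let $\omega$ be a primary state on $\Af(\Tb)$ with a two-point function, and suppose that $\omega\circ\alpha_\gamma$ is quasi-equivalent to $\omega$ for all $\gamma\in\SL(3,\ZZ)$. Then either $\omega$ is $\pi_0$-normal, or
\[
\liminf_{\Lambda\to\infty}\Lambda^{-3}\sum_{|k|\le\Lambda}n_k>0 .
\]
\end{Thm}
\Proof If $X$ is infinite with positive probability, the second alternative follows from Propositions~\ref{prop:asymptotic} and~\ref{prop:dichotomy}, because $n_k\ge\rho(k)$.

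Otherwise we use the classical characterisation of Fock representations by occupation numbers \cite{GW}, which is proved as follows. Let $E_\Lambda$ be the projection onto the subspace where $N_k=0$ for all $|k|>\Lambda$. As $X$ is almost surely finite, $E_\Lambda\Omega\to\Omega$. Split a solution $u$ into parts $u_<$ and $u_>$ containing the modes $|k|\le\Lambda$ and $|k|>\Lambda$. Then
\[
\langle E_\Lambda\Omega,\pi_\omega(W(u))E_\Lambda\Omega\rangle=\langle E_\Lambda\Omega,\pi_\omega(W(u_<))E_\Lambda\Omega\rangle\,\omega_0(W(u_>)),
\]
first if $u$ has finitely many modes, and then for all $u$ by continuity. This functional is $\pi_0$-normal by the Stone--von Neumann theorem. So is its norm limit $\omega$. $\square$

\section{Uniqueness in all spacetimes}\label{sect:uniqueness}

\subsection{The physical folium}

To leave the torus we follow the pattern of \cite[\S6.2]{FV}, passing first to diamonds and then to general spacetimes. The latter step requires normality to be patched together from small regions. This is provided by the following result, proved in Appendix~\ref{appx:patch}.

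\begin{Prop}\label{prop:patch}
Let $\Ub=\RR\times\Sigma$ be ultrastatic, with $\Sigma$ closed, and let $\omega$ be a state on $\Af(\Ub)$. If every point of $\Sigma$ has a neighbourhood $C$ such that $\omega$ is $\pi_0$-normal on $\Af(\Sigma;C)$, then $\omega$ is $\pi_0$-normal.
\end{Prop}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Let $\Sf$ be a locally definite and locally stable state space for the Klein--Gordon theory, with any $m\ge0$ and $\xi\in\RR$. Then $\Sf(\Mb)\subset\Hf(\Mb)$ for every $\Mb\in\Loc$.
\end{Thm}
\Proof We show that successively larger classes of spacetimes are good. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:transport}(a,c), goodness depends only on the oriented diffeomorphism class of the Cauchy surface.

{\em The torus.} Let $\omega\in\Sf(\Tb)$ obey \eqref{eq:stable}. Theorem~\ref{thm:torus} applies to $\omega$ by Lemma~\ref{lem:invariance}, and its second alternative is excluded by Lemma~\ref{lem:density}. So $\omega\in\Hf(\Tb)$, and $\Tb$ is good.

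{\em Diamonds.} By Lemma~\ref{lem:transport}(a), the Cauchy development in $\Tb$ of a small open ball is good. As $\RR^3$ has an orientation-reversing diffeomorphism, every spacetime with Cauchy surface diffeomorphic to $\RR^3$ is good.

{\em Closed ultrastatic spacetimes.} Let $\Ub=\RR\times\Sigma$ with $\Sigma$ closed, and let $\omega\in\Sf(\Ub)$. For any small open ball $Y\subset\Sigma$, the spacetime $D_\Ub(Y)$ is good. By Lemma~\ref{lem:transport}(b) and \eqref{eq:loc}, $\omega$ is $\pi_0$-normal on $\Af(\Sigma;C)$ for every compact $C\subset Y$. Proposition~\ref{prop:patch} shows that $\Ub$ is good. Hence so is every spacetime with compact Cauchy surfaces.

{\em The general case.} Let $\Mb$ have a noncompact Cauchy surface $\Sigma$, and let $C\subset\Sigma$ be compact. Then $C$ lies in the interior $Y$ of a compact connected three-dimensional submanifold of $\Sigma$ with smooth boundary. Its double is a closed connected oriented manifold containing $Y$ as an open subset. Let $\Ub$ be an ultrastatic spacetime over the double. Since $\Ub$ is good, so is $D_\Ub(Y)$, and hence so is $D_\Mb(Y)$. By Lemma~\ref{lem:transport}(b) and \eqref{eq:loc}, every state in $\Sf(\Mb)$ is normal to the Hadamard representations on $\Af(\Sigma;C)$. As $C$ was arbitrary, $\Mb$ is good. $\square$

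In a Hadamard representation, every local von Neumann algebra lies in a factor that is contained in a larger local algebra \cite{V97,BFV}. Unital normal homomorphisms of factors are injective, so the representations induced by $\Sf$ are in fact locally {\em quasi-equivalent} to the Hadamard representations. For the same reason $\Hf$ is itself locally definite, and it is locally stable because it contains $\omega_0$. Thus $\Hf$ is the unique maximal state space obeying P1--P3.

\subsection{The singularities of two-point functions}

A folium does not determine the singularities of its states. For the renormalisation of the stress-energy tensor one asks instead that the two-point functions of physical states should have smooth differences \cite{Wald}. The corresponding uniqueness problem is linear and much easier, and can be solved without any stability assumption. Below, $w_H$ denotes any Hadamard two-point function.

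\begin{Thm}\label{thm:sing}
Let $\Sf$ be a state space in which every state has a two-point function, and in which the two-point functions on any one spacetime differ by smooth functions. Then there is a constant $\nu\ge0$ such that
\begin{equation}\label{eq:sing}
w-(1+\nu)w_H-\nu\overline{w_H}\in C^\infty(\Mb\times\Mb)
\end{equation}
for every $\Mb$ and every state in $\Sf(\Mb)$. If $\Sf$ is locally stable, then $\nu=0$, so all its two-point functions are Hadamard.
\end{Thm}
\Proof First let $\Mb$ be Minkowski space. Let $g_s$ be a one-parameter group of Poincar\'e transformations, acting on both arguments of $w$ with generator $L$. By hypothesis, each $g_s^*w-w$ is smooth. We claim that $Lw$ is smooth.

Fix an integer $r\ge1$, a ball $O\subset\RR^8$, and a ball $O'$ containing $g_sO$ for $|s|\le1$. The function $s\mapsto\|g_s^*w-w\|_{H^r(O')}$ is finite and lower semicontinuous. By Baire's theorem it is bounded near some $s_0\in(0,1)$. Hence $g_s^*w-w=g_{-s_0}^*(g_{s_0+s}^*w-g_{s_0}^*w)$ is bounded in $H^r(O)$ for $s$ near zero. For a test function $\chi$ of unit integral supported near zero,
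\[
Lw=-L\int\chi(s)(g_s^*w-w)\,ds-\int\chi'(s)(g_s^*w-w)\,ds\in H^{r-1}(O).
\]
As $r$ and $O$ were arbitrary, the claim follows.

For translations, the claim shows that $w(x,x+z)$ differs by a smooth function from its average $\Upsilon(z)$ against a test function of unit integral in $x$. The distribution $\Upsilon$ solves the Klein--Gordon equation. For Lorentz generators, the claim shows that each $(z_a\partial_b-z_b\partial_a)\Upsilon$ is smooth. Any covector in the wavefront set of $\Upsilon$ at $z\ne0$ is therefore null and parallel to $z$, so $\Upsilon$ is smooth at spacelike $z$. Subtracting a smooth solution, we may assume that its data at $z^0=0$ are compactly supported. Its spatial Fourier transform is
\[
(2E)^{-1}\big(b_+(q)e^{iEz^0}+b_-(q)e^{-iEz^0}\big),\qquad E=(|q|^2+m^2)^{1/2},
\]
where $b_\pm$ are continuous, and smooth for $q\ne0$.

A boost generator replaces $b_\pm$ by $E\,\partial b_\pm/\partial q_j$, up to sign. The result is a smooth solution with compactly supported data, so $\nabla b_\pm$ decay rapidly. Integrating along rays and along arcs of large spheres, we see that $b_\pm$ converge rapidly to constants $c_\pm$. The vacuum has $b_+=1$ and $b_-=0$, so $w-c_+w_H-c_-\overline{w_H}$ is smooth. The commutation relations give $c_+-c_-=1$. This proves \eqref{eq:sing} in Minkowski space, with $\nu=c_-$.

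The validity of \eqref{eq:sing} passes from $\Nb$ to $\Mb$ along any morphism $\Mb\to\Nb$. It passes in the other direction along Cauchy morphisms, because a bisolution with smooth data on $\Sigma\times\Sigma$ is smooth. By Proposition~\ref{prop:chain}, it holds whenever the Cauchy surface is diffeomorphic to $\RR^3$. In a general $\Mb$, any two points of the connected Cauchy surface $\Sigma$ lie in an open set $Y\cong\RR^3$. Restricting to the $D_\Mb(Y)$, we see that the bisolution in \eqref{eq:sing} is smooth near $\Sigma\times\Sigma$, and hence everywhere.

Finally, on $\Tb$, Eq.~\eqref{eq:sing} implies $n_k\to\nu$ as $|k|\to\infty$. Thus $\nu\ge0$, and $\nu=0$ in the locally stable case by Lemma~\ref{lem:density}. $\square$

Every $\nu>0$ occurs, as the state spaces $\Sf_\nu$ show.

\section{Conclusion}

For the free scalar field in four dimensions, the Hadamard folium need not be postulated. It follows from local definiteness and local stability, once these are combined with local covariance. Covariance supplies the control at high frequency that the scaling limit lacks: it turns the statement that a vanishing fraction of the modes is excited into the statement that only finitely many are.

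Some questions remain. We have not shown that the examples of Section~\ref{sect:examples} exhaust the locally definite folia that violate local stability, although Theorem~\ref{thm:sing} suggests that they may. Nor do we know whether primarity on the torus, which is essential to Lemma~\ref{lem:tail}, can be replaced by primarity on diamonds. Finally, Lemma~\ref{lem:uniform} needs three spatial directions, so spacetime dimensions two and three would require a different argument.

\appendix

\section{The adiabatic estimate}\label{appx:adiabatic}

{\noindent\em Proof of Lemma~\ref{lem:adiabatic}:} We use the WKB iteration familiar from adiabatic vacua \cite{LR}. Say that a family of functions of $t$, defined for large $|k|$, has {\em order} $j$ if it and each of its $t$-derivatives are $O(|k|^j)$, uniformly in $t$. For a positive function $f$, put
\[
D(f)=\tfrac14(\partial_t\log f)^2-\tfrac12\partial_t^2\log f .
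\]
Then $y=(2f)^{-1/2}\exp(-i\int_0^tf)$ solves $\ddot y+(f^2-D(f))y=0$. Define $f_0=V_k^{1/2}$ and $f_{l+1}=(V_k+D(f_l))^{1/2}$, and put $\epsilon_l=f_{l+1}^2-f_l^2$.

By induction, $f_l$ has order $1$ and is bounded below by a positive multiple of $|k|$, while $\epsilon_l$ has order $-2l$. Indeed, $\epsilon_0=D(f_0)$ has order $0$. If $\epsilon_l$ has order $-2l$, then $\log(f_{l+1}/f_l)$ has order $-2l-2$, and so does $\epsilon_{l+1}=D(f_{l+1})-D(f_l)$. Moreover, $f_l=\varpi_k$ for $t\le1$ and $f_l=\varpi_{\gamma k}$ for $t\ge2$, and $\epsilon_l$ vanishes on these intervals.

Take $f=f_l$. Then $y$ and $\overline y$ solve $\ddot y+(V_k-\epsilon_l)y=0$, their Wronskian has modulus one, and $|y|^2=O(1/|k|)$. Write the solution of \eqref{eq:ode} as $\beta_1y+\beta_2\overline y$ by variation of constants, with $\beta=(1,0)$ for $t\le1$. On $[1,2]$ we have $|\dot\beta|\le C_l|k|^{-2l-1}|\beta|$. Gronwall's inequality gives $|B_k|=|\beta_2(2)|=O(|k|^{-2l-1})$. $\square$

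\section{From local to global normality}\label{appx:patch}

The idea is to exchange the given field with a second copy in the Fock representation, one small region at a time. The use of a flip to compare representations is familiar from \cite{DL}. The local steps are relative Cauchy evolutions for an external electric potential.

We need two classical facts about Fock representations. By Shale's theorem \cite{Shale}, a bounded invertible symplectic map of the one-particle space is unitarily implementable if its antilinear part is Hilbert--Schmidt. By Araki's duality theorem \cite{Araki}, the commutant of the Weyl operators of a real subspace is generated by those of its symplectic complement.

\medskip
{\noindent\em Proof of Proposition~\ref{prop:patch}:} By compactness and Lemma~\ref{lem:shift}, there is $\delta>0$ such that $\pi_\omega$ is $\pi_0$-normal on $\Af(\Sigma;C)$ for every closed ball $C$ of radius $4\delta$. Choose a partition of unity $\chi_1,\dots,\chi_J$ with $\chi_j$ supported in $C_j(\delta)$, where $C_j(s)$ denotes the closed ball of radius $s$ about a point $x_j$. Choose a smooth $\vartheta$ with $\vartheta(0)=0$, $\vartheta(\delta)=\pi/2$ and $\dot\vartheta$ supported in $(0,\delta)$.

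Label $W(u_1)\otimes W(u_2)$ by the Cauchy data at $t=0$ of the complex solution $u_1+iu_2$, and consider the operators
\[
P_j=\Big(\partial_t+i\dot\vartheta\sum_{l\le j}\chi_l\Big)^2-\Delta+m^2+\xi R\qquad(0\le j\le J).
\]
Let $U_j$ be the evolution of Cauchy data from $t=0$ to $t=\delta$ under $P_j$. It preserves the symplectic form $\sigma\oplus\sigma$. Put $L_j=U_{j-1}^{-1}U_j$. As $P_J=e^{-i\vartheta}P_0e^{i\vartheta}$, we have
\begin{equation}\label{eq:flip}
L_1\cdots L_J=U_0^{-1}U_J=-i,\qquad\text{i.e.,}\quad(u_1,u_2)\mapsto(u_2,-u_1).
\end{equation}
By finite propagation speed, $L_j$ fixes all data supported outside $C_j(2\delta)$. Since $L_j$ is symplectic, $L_jf-f$ is symplectically orthogonal to all such data, for any $f$. It is therefore supported in $C_j(2\delta)$.

Next, we show that $L_j$ is implementable in $\pi_0\otimes\pi_0$. The one-particle norm is equivalent to the $H^{1/2}\oplus H^{-1/2}$ norm on Cauchy data, in which $L_j$ and its inverse are bounded. Regard the $P_j$ as real systems with scalar principal part, and complexify them. Let $\Pi_\pm$ be the projections onto positive and negative frequency data defined by $\varpi$. For distributional data $f$, the $P_0$-solution with data $\Pi_+f$ has its wavefront set in one half of the null cone. All the $P_j$ agree near $t=0$ and $t=\delta$, and have the same bicharacteristics. By propagation of singularities \cite{DH,Dencker}, the $P_0$-solution with data $L_j\Pi_+f$ has its wavefront set in the same half of the cone. So $\Pi_-L_j\Pi_+$ maps distributions to smooth data. By the closed graph theorem it is smoothing, and hence Hilbert--Schmidt. Shale's theorem provides a unitary $V_j$ implementing $L_j$.

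The unitary $V_j$ commutes with the Weyl operators of data supported outside $C_j(2\delta)$. The symplectic complement of these data consists of the elements of $H^{1/2}\oplus H^{-1/2}$ supported in $C_j(2\delta)$, which are limits of smooth data supported in $C_j(3\delta)$. Write $\Bc_j(s)=\Af(\Sigma;C_j(s))\otimes\Af(\Sigma;C_j(s))$. By Araki's theorem,
\[
V_j\in(\pi_0\otimes\pi_0)(\Bc_j(3\delta))'' .
\]
By the choice of $\delta$, there is a normal homomorphism $\Theta_j$ with $\Theta_j\circ(\pi_0\otimes\pi_0)=\pi_\omega\otimes\pi_0$ on $\Bc_j(4\delta)$. The unitary $\Theta_j(V_j)$ implements $L_j$ in $\pi_\omega\otimes\pi_0$ on data supported in $C_j(4\delta)$, because $L_j$ preserves this class of data. It also lies in $(\pi_\omega\otimes\pi_0)(\Bc_j(3\delta))''$. It therefore commutes with the Weyl operators of data supported outside $C_j(3\delta)$, which $L_j$ fixes. All data are sums of these two kinds, so $\Theta_j(V_j)$ implements $L_j$ on the whole algebra.

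By \eqref{eq:flip}, the product $V=\Theta_1(V_1)\cdots\Theta_J(V_J)$ obeys
\[
V\big(\pi_\omega(W(u))\otimes\II\big)V^*=\II\otimes\pi_0(W(-u))
\]
for all $u$. The map $u\mapsto-u$ is implementable in $\pi_0$. Hence a multiple of $\pi_\omega$ is unitarily equivalent to a multiple of $\pi_0$, and $\omega$ is $\pi_0$-normal. $\square$

\end{document}
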